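\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cmin}{c_{\min}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal energy for three-dimensional capillary--gravity solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
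We study fully localized solitary waves on a three-dimensional ideal fluid with gravity and surface tension. If the depth is infinite or the Bond number is less than $1/3$, we show that the energy of the nontrivial waves with speed at most the minimal phase speed is bounded below by a positive constant. No bound on the amplitude, the slope or the velocity is assumed. The result extends to faster waves, away from two critical speeds. In deep water we also determine the sharp lower bound for the energy as the amplitude tends to zero. The proofs combine a small energy regularity theorem for the free surface with a Pohozaev identity and the absence of three-wave resonances.
\end{abstract}

\section{Introduction}

We consider irrotational water waves traveling with speed $c\ge0$ along the $x_1$-axis. We choose units in which the density, the gravity and the surface tension are equal to one. The only parameter left is the depth $h\in(0,\infty]$, and the Bond number is $h^{-2}$. In the frame of the wave, the fluid domain and the free surface are
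\[
\Omega=\{(x,z)\in\R^2\times\R:-h<z<\eta(x)\},\qquad \Sigma=\{z=\eta(x)\}.
\]
Setting $W=\sqrt{1+|\nabla\eta|^2}$, the elevation $\eta$ and the velocity potential $\varphi$ satisfy
\begin{equation}\label{SW}\tag{SW$_c$}
\begin{cases}
\Delta\varphi=0 &\text{in }\Omega,\\
\partial_z\varphi=0&\text{on }\{z=-h\},\text{ if }h<\infty,\\
\partial_z\varphi-\nabla\eta\cdot\nabla_x\varphi+c\,\partial_1\eta=0&\text{on }\Sigma,\\
-c\,\partial_1\varphi+\frac12|\nabla\varphi|^2+\eta=\div(\nabla\eta/W)&\text{on }\Sigma.
\end{cases}
\end{equation}
The energy is
\[
E(\eta,\varphi)=\frac12\int_\Omega|\nabla\varphi|^2+\int_{\R^2}\Big(\frac{\eta^2}2+W-1\Big).
\]
By a \emph{solitary wave} we mean a solution of \eqref{SW} with $\eta\in C^2(\R^2)$, $\eta>-h$, $\varphi\in C^2(\overline\Omega)$ and $E<\infty$. The regularity is only local, and no decay or symmetry is required. The wave is \emph{nontrivial} if $\eta\not\equiv0$.

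\subsection{The minimal energy}

Linear waves of wavenumber $k$ have squared phase speed $(1+k^2)\tanh(hk)/k$. We denote by $\cmin$ the infimum of the phase speed. If $h\le\sqrt3$ (strong surface tension), then $\cmin=\sqrt h$. If $h>\sqrt3$ (weak surface tension), then $\cmin<\sqrt h$, and there is exactly one speed $c_W\in(\cmin,\sqrt h)$ shared by two wavenumbers $k$ and $2k$. This is the Wilton resonance. In deep water, $\cmin^2=2$ and $c_W^2=3/\sqrt2$.

Our main result is that for weak surface tension there are no solitary waves of small energy.

\begin{theorem}\label{main}
Let $h\in(\sqrt3,\infty]$. There is $\mu=\mu(h)>0$ such that every nontrivial solitary wave with speed $c\in[0,\cmin]$ satisfies
\[
E(\eta,\varphi)\ge\mu.
\]
More generally, this holds with $\mu=\mu(h,I)>0$ for all speeds in any compact set $I\subset[0,\sqrt h)\setminus\{c_W\}$.
\end{theorem}

The number $\sqrt3$ cannot be lowered, since for $h<\sqrt3$ there are waves with $c<\cmin$ and arbitrarily small energy \cite{GS,BGSW}. In that regime we show that the energy can be small only near the critical speed.

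\begin{proposition}\label{strong}
Let $h\in(0,\sqrt3]$. There is $\mu=\mu(h)>0$ such that every nontrivial solitary wave with $0\le c<\sqrt h$ satisfies
\[
E\ge\mu\,(1-c^2/h)^{1/2}\quad\text{if }h<\sqrt3,\qquad\qquad E\ge\mu\,(1-c^2/h)\quad\text{if }h=\sqrt3.
\]
\end{proposition}

The exponent $1/2$ agrees with the KP-I scaling of the known waves. The constants $\mu$ are obtained by compactness and are not explicit. Theorem~\ref{main} gives no uniform bound as $c\to c_W$ or $c\to\sqrt h$, and we do not treat overhanging surfaces.

\subsection{From the model equations to the water wave problem}

For strong surface tension, fully localized waves were constructed by Groves and Sun \cite{GS} and by Buffoni, Groves, Sun and Wahl\'en \cite{BGSW}; see also \cite{GLLWY}. They are modeled on KP-I lumps. Buffoni, Groves and Wahl\'en obtained them for weak surface tension \cite{BGW18} and in deep water \cite{BGW22}. These waves have speed slightly below $\cmin$. They are wave packets whose envelope is close to a solution of a Davey--Stewartson equation or of the planar cubic Schr\"odinger equation.

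Both envelope equations are $L^2$-critical, so they predict that the energy does not vanish with the amplitude. Deep water waves were computed in \cite{PVC}; see also \cite{KA}. Using a cubic truncation of the equations, Wang and Milewski \cite{WM} found that the energy tends to $12.04$ at the bifurcation point, and that it reaches a positive minimum at a finite amplitude.

All these results concern particular branches of solutions. To our knowledge, no positive lower bound valid for all waves was known. The global existence theorem of Deng, Ionescu, Pausader and Pusateri \cite{DIPP} excludes deep water solitary waves that are small in weighted Sobolev norms of high order, but the energy controls none of these norms. The nonexistence results in \cite{Craig,LN} concern waves without surface tension.

\subsection{Sketch of the proof of Theorem~\ref{main}}

Lower bounds for the energy of traveling waves, based on Pohozaev identities and on estimates for a Fourier multiplier, are known for the Gross--Pitaevskii equation \cite{BGS,dL09}. For the Landau--Lifshitz equation they were combined with small energy regularity in \cite{dL14}. Our proof has the same ingredients, but each of them takes a different form.

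\subsubsection{Small energy and regularity}

The energy controls only the area of $\Sigma$, whereas the curvature of $\Sigma$ depends quadratically on the velocity. We have to exclude thin spikes and slits sustained by a fast flow.

\begin{theorem}\label{reg}
Let $h\in(0,\infty]$, and let $(\eta_n,\varphi_n)$ be solitary waves with bounded speeds and bounded energies. If $E(\eta_n,\varphi_n)\to0$, or if $\|\eta_n\|_{L^\infty}\to0$, then $\|\eta_n\|_{W^{1,\infty}}\to0$.
\end{theorem}

Higher regularity of a given smooth surface is known \cite{KLM,AM}, and weak solutions in two dimensions were studied in \cite{WZ}. Here we need uniform estimates. We prove a decay lemma for the kinetic energy by a blow-up argument, of the type used by De Giorgi, Carriero and Leaci \cite{DCL} for Mumford--Shah minimizers. Our solutions are not minimizers. What replaces minimality is that Bernoulli's law bounds the mean curvature from one side. For a graph, this gives a Sobolev inequality in $\Omega$ with a universal constant, however rough $\Sigma$ is.

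\subsubsection{The Pohozaev identity and the resonances}

Once the slope is small, we flatten the domain. The symbol of the linearized equation degenerates at two points, or along two closed curves if $c>\cmin$. A Pohozaev identity bounds $\|\partial_2\eta\|_{L^2}^2$ by the nonlinear terms. Hence only the set $Z$ of at most four points where these curves meet the $\xi_1$-axis matters. We measure the wave by a norm $\cN$ which contains $\|\dist(\xi,Z)\widehat\eta\|_{L^2}$. As in \cite{BGW18,BGW22}, we separate the frequencies close to $Z$ from the others. If $c\neq c_W$, no three points of $Z$ add up to zero, so the leading cubic term vanishes. The Gagliardo--Nirenberg inequality then gives
\[
\cN^2\le K\big(E^{1/2}+\|\eta\|_{W^{1,\infty}}\big)\cN^2,
\]
which forces $\cN=0$ when $E$ is small.

\subsection{The energy of waves of small amplitude}

In deep water we can identify the value found in \cite{WM} as a sharp bound. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$.

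\begin{theorem}\label{sharp}
Let $h=\infty$, and let $(\eta_n,\varphi_n)$ be nontrivial solitary waves with speeds $c_n\le\cmin$ and $\|\eta_n\|_{L^\infty}\to0$. Then
\[
\liminf_{n\to\infty}E(\eta_n,\varphi_n)\ge E_*\equiv\frac{8\sqrt2}{11}\|Q\|_{L^2}^2\approx12.04 .
\]
The waves constructed in \cite{BGW22} realize the equality.
\end{theorem}

\paragraph{Notations.} Points of $\R^3$ are written $y=(x,z)$, and also $y_3=z$. We denote by $B(y,r)$ the open balls of $\R^3$, with $B_r=B(0,r)$, and by $D(x,r)$ the discs of $\R^2$. The Fourier transform in $x$ is unitary, and $m(D)$ is the multiplier with symbol $m$. The letters $K$ and $\kappa$ stand for positive constants, and $a\lesssim b$ means $a\le Kb$. In Section~\ref{s2} these constants are universal unless stated otherwise. Afterwards they may depend on $h$ and on the range of speeds. The standard theorems that we use are recalled in the Appendix.

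\section{Estimates for $\|\eta\|_{W^{1,\infty}}$}\label{s2}

Let $(\eta,\varphi)$ be a solitary wave with $c\le M$. We set
\[
u=\nabla(\varphi-cx_1),\quad q=z-\frac{c^2}2,\quad \nu=\frac{(-\nabla\eta,1)}W,\quad H=\div\frac{\nabla\eta}W .
\]
We regard $\nu$ and $H$ as functions on $\R^3$ independent of $z$, so that $\div\nu=-H$. The boundary conditions become
\begin{equation}\label{bern}
u\cdot\nu=0,\qquad H=\tfrac12|u|^2+q\qquad\text{on }\Sigma.
\end{equation}
Let $F\in C^1_c(\{z>-h\};\R^3)$. Since $u$ is a harmonic gradient, the divergence of $\frac12|u|^2F-(u\cdot F)u$ is $\frac12|u|^2\div F-u\cdot DF\,u$. Also $\int_\Sigma\div_\Sigma F=-\int_\Sigma HF\cdot\nu$. Thus \eqref{bern} yields
\begin{equation}\label{stat}
\int_\Sigma\div_\Sigma F+\int_\Omega\Big(\tfrac12|u|^2\div F-u\cdot DF\,u+\div(qF)\Big)=0.
\end{equation}

Let $\ell=\frac12\min\{1,h\}$ and $\Lambda=2+M^2/2$. We say that $B(y,r)$ is \emph{admissible} if $y\in\Sigma$, $|y_3|\le\ell$ and $r\le\ell$. Such a ball does not meet the bottom, and $1+|q|\le\Lambda$ on it. We define
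\[
\Theta(y,r)=\frac{\Hm(\Sigma\cap B(y,r))}{\pi r^2},\qquad \cE(y,r)=\frac1{r^2}\int_{\Omega\cap B(y,r)}|u|^2 .
\]

\begin{lemma}\label{mono}
If $B(y,r)$ is admissible and $0<s<r$, then
\[
\Theta(y,s)\le\Theta(y,r)+K\Big(\cE(y,r)+\int_s^r\cE(y,t)\frac{dt}t+\Lambda r\Big).
\]
\end{lemma}
\begin{proof}
By left continuity, we can assume that the spheres of radii $s$ and $r$ meet $\Sigma$ in $\Hm$-null sets. Then \eqref{stat} holds, by approximation, for
\[
F(p)=(\rho^{-2}-r^{-2})_+(p-y),\qquad \rho=\max\{|p-y|,s\}.
\]
We have $\div_\Sigma F=2s^{-2}-2r^{-2}$ on $B(y,s)$, and $\div_\Sigma F\ge-2r^{-2}$ on the rest of $B(y,r)$. So the first integral in \eqref{stat} is at least $2\pi(\Theta(y,s)-\Theta(y,r))$. Since $|F|+|DF|\le K\rho^{-2}$, the second one is bounded by $K\int_{\Omega\cap B(y,r)}(|u|^2+\Lambda)\rho^{-2}$. It remains to note that
\[
\int_{\Omega\cap B(y,r)}|u|^2\rho^{-2}=\cE(y,r)+2\int_s^r\cE(y,t)\frac{dt}t .\qedhere
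\]
\end{proof}

The next lemma uses the sign of the term $\frac12|u|^2$ in \eqref{bern}.

\begin{lemma}\label{sob}
There are universal constants $\delta_1,K_1>0$ such that, if $B(y,r)$ is admissible and $\Lambda r\le\delta_1$, then
\begin{equation}\label{S}
\|f\|_{L^{3/2}(\Omega)}\le K_1\|\nabla f\|_{L^1(\Omega)}
\end{equation}
for every Lipschitz function $f$ with compact support in $B(y,r)$.
\end{lemma}
\begin{proof}
We can suppose that $f\ge0$. If $(x,z)\in\Omega\cap B(y,r)$, then \eqref{bern} gives $H(x)\ge\eta(x)-c^2/2\ge z-c^2/2\ge-\Lambda$. Therefore
\[
\int_\Sigma f=\int_\Omega\div(f\nu)=\int_\Omega(\nu\cdot\nabla f-Hf)\le\int_\Omega(|\nabla f|+\Lambda f).
\]
The Sobolev inequality for $f\one_\Omega\in BV(\R^3)$ and the H\"older inequality imply that
\[
\|f\|_{L^{3/2}(\Omega)}\le K\|\nabla f\|_{L^1(\Omega)}+K\Lambda r\|f\|_{L^{3/2}(\Omega)}.
\]
The last term is absorbed if $\delta_1$ is small.
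\end{proof}

Inequality \eqref{S} is invariant under scaling. Suppose that it holds in $B_2$ and that $0\in\Sigma$. Approximating $\one_{B_t}$, we see that $V(t)=|\Omega\cap B_t|>0$ satisfies $V^{2/3}\le K_1V'$. Hence
\begin{equation}\label{dens}
|\Omega\cap B_t|\ge\kappa t^3,\qquad 0<t\le2.
\end{equation}
There is also a universal $\kappa_0>0$ such that, for every Lipschitz function $w\ge0$,
\begin{equation}\label{poinc}
|\{w>0\}\cap\Omega\cap B_1|\le\kappa_0\quad\Longrightarrow\quad\|w\|_{L^3(\Omega\cap B_{1/4})}\le K\|\nabla w\|_{L^2(\Omega\cap B_1)}.
\end{equation}
Indeed, let $V_t(\rho)=|\{w>t\}\cap\Omega\cap B_\rho|$ and $P(t)=\Hm(\{w=t\}\cap\Omega\cap B_1)$. Applying \eqref{S} to approximations of $\one_{\{w>t\}\cap B_\rho}$ and using the coarea formula, we get $V_t^{2/3}\le K_1(P(t)+V_t')$, for a.e.\ $t>0$ and a.e.\ $\rho<1$. If $V_t(1/2)^{2/3}>2K_1P(t)$, then $(V_t^{1/3})'\ge1/(6K_1)$ on $(1/2,1)$. This is impossible if $\kappa_0<(12K_1)^{-3}$. Thus, by the Minkowski inequality,
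\[
\|w\|_{L^{3/2}(\Omega\cap B_{1/2})}\le\int_0^\infty V_t(1/2)^{2/3}dt\le2K_1\|\nabla w\|_{L^1(\Omega\cap B_1)}.
\]
Finally, \eqref{S} applied to $(\zeta w)^2$ gives $\|\zeta w\|_{L^3(\Omega)}\le2K_1\|\nabla(\zeta w)\|_{L^{3/2}(\Omega)}$. Taking a cut-off function $\zeta$ between $B_{1/4}$ and $B_{1/2}$, we obtain \eqref{poinc}.

\begin{lemma}\label{comp}
Let $\Omega_n$ be translated and dilated fluid domains, whose boundary in $B_2$ is the free surface $\Sigma_n$. Assume that $0\in\Sigma_n$, that \eqref{S} holds in $B_2$, and that
\begin{enumerate}
\item[(i)] $\one_{\Omega_n}\to\one_G$ in $L^1(B_2)$, where $G$ is an open half-space or $\R^3$;
\item[(ii)] $\Hm|_{\Sigma_n}\rightharpoonup\lambda$ in $B_2$, where $\lambda(B(y,t))\le\pi t^2$ for all $B(y,t)\subset B_2$.
\end{enumerate}
Let $v_n\in C^2(\overline\Omega_n\cap B_2)$ be harmonic, with $\partial_\nu v_n=0$ on $\Sigma_n$ and $\int_{\Omega_n\cap B_1}|\nabla v_n|^2\le1$. Then, for a universal constant $K_0$,
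\[
\limsup_{n\to\infty}\int_{\Omega_n\cap B_\theta}|\nabla v_n|^2\le K_0\theta^3,\qquad 0<\theta\le1/32.
\]
\end{lemma}
\begin{proof}
We pass to subsequences freely. By \eqref{dens}, $0\in\overline G$, so the convex set $G_1=G\cap B_1$ contains a half-ball. Subtracting constants, we can assume that $0$ is a median of $v_n$ on $\Omega_n\cap B_1$. For an integer $L\ge1$, let $T_L$ be the truncation at the levels $\pm L$, and let $f_n^L=T_L(v_n)\one_{\Omega_n}$. By Theorem~\ref{A1}, $f_n^L\to f^L\in SBV(B_1)$ in $L^1$ and a.e., and the approximate gradients converge weakly in $L^2$.

We claim that $f^L$ has no jumps in $G_1$. Given rationals $a<b$, let $J_{a,b}$ be the set of jump points in $G_1$ whose traces satisfy $f^-<a<b<f^+$. Let $\beta:\R\to[0,1]$ be Lipschitz, equal to $0$ below $a$ and to $1$ above $b$, and put $\beta_n=\beta(T_Lv_n)$. The traces of $\beta_n$ and $1-\beta_n$ on $\Sigma_n$ add up to one, so
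\[
|D(\beta_n\one_{\Omega_n})|+|D((1-\beta_n)\one_{\Omega_n})|\le2\operatorname{Lip}(\beta)|\nabla v_n|\one_{\Omega_n}\,dy+\Hm|_{\Sigma_n}.
\]
In $G_1$, the two functions on the left converge to $\beta(f^L)$ and $1-\beta(f^L)$. By lower semicontinuity, $2|D\beta(f^L)|\le\gamma\,dy+\lambda$ in $G_1$, for some $\gamma\in L^2$. Hence $2\Hm|_{J_{a,b}}\le\lambda$. The rectifiable set $J_{a,b}$ has density one at $\Hm$-almost all of its points, so (ii) forces $\Hm(J_{a,b})=0$. This proves the claim.

Thus $f^L\in H^1(G_1)$, with $\|\nabla f^L\|_{L^2}\le1$, and $0$ is a median of $f^L$ on $G_1$. By the Poincar\'e inequality, $\|f^L\|_{L^2}\le K$, independently of $L$. It follows that $f^L=T_L(v)\one_G$ for some $v\in H^1(G_1)$ with $\|\nabla v\|_{L^2}\le1$, and that
\begin{equation}\label{tail}
\limsup_{n\to\infty}|\{|v_n|\ge L\}\cap\Omega_n\cap B_1|\le K/L^2 .
\end{equation}
For a fixed large $L$, we can apply \eqref{poinc} to $(|v_n|-L)_+$. So $v_n\one_{\Omega_n}$ is bounded in $L^3(B_{1/4})$, and therefore converges to $v\one_G$ in $L^2(B_{1/4})$. Also, \eqref{tail} shows that $\one_{\Omega_n}\nabla v_n\rightharpoonup\one_G\nabla v$ in $L^2(B_1)$.

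Consequently, $\int_G\nabla v\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(B_1)$. By even reflection and interior estimates, $|\nabla v|\le K$ on $G\cap B_{1/16}$. The Caccioppoli inequality for $v_n$ now gives
\[
\limsup_{n\to\infty}\int_{\Omega_n\cap B_\theta}|\nabla v_n|^2\le\frac K{\theta^2}\int_{G\cap B_{2\theta}}|v-v(0)|^2\le K_0\theta^3.\qedhere
\]
\end{proof}

We now fix $\theta=\min\{1/32,1/(4K_0)\}$.

\begin{lemma}\label{decay}
There is a universal integer $N\ge2$ with the following property. If $B(y,r)$ is admissible and
\[
\Theta(y,r)\le1+N^{-3},\qquad\cE(y,r)\le N^{-3},\qquad\Lambda r\le N^{-3},
\]
then $\cE(y,\theta r/N)\le\frac12\cE(y,r/N)$.
\end{lemma}
\begin{proof}
Suppose that for each $N=n$ there is a counterexample, in a ball $B(y_n,r_n)$. Let $\rho_n=r_n/n$. We translate $y_n$ to the origin, dilate by $1/\rho_n$, and call $\Omega_n$, $\Sigma_n$ the resulting sets. Identity \eqref{stat} holds in $B_n$ with $u_n=\rho_n^{1/2}u(y_n+\rho_n\cdot)$ and $q_n=\rho_nq(y_n+\rho_n\cdot)$. Moreover,
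\[
\int_{\Omega_n\cap B_n}|u_n|^2\le\frac1n,\qquad|q_n|+|\nabla q_n|\le n^{-4}\quad\text{on }B_n.
\]
By Lemma~\ref{mono}, $\limsup_n\Hm(\Sigma_n\cap B_t)\le\pi t^2$ for every $t>0$.

Along a subsequence, $\Sigma_n$ converges to a $2$-varifold $\mathbf V$ in $\R^3$, which is stationary by \eqref{stat}. Its weight $\lambda$ satisfies $\lambda(B_t)\le\pi t^2$ for all $t$. By Theorem~\ref{A2}, for every $y$ the ratio $\lambda(B(y,t))/(\pi t^2)$ is nondecreasing. Its limit as $t\to\infty$ is at most one, so condition (ii) of Lemma~\ref{comp} holds.

We can also assume that $\one_{\Omega_n}\to\one_G$ locally in $L^1$, where $G$ has locally finite perimeter and $\Hm|_{\partial^*G}\le\lambda$. By Lemma~\ref{sob} and \eqref{dens}, $|G|>0$. If $\partial^*G$ is empty, then $G=\R^3$. Otherwise, $\partial^*G$ contains three noncollinear points. At each of them the above ratio is at least one as $t\to0$, and hence is constant. By Theorem~\ref{A2}, for $\mathbf V$-almost every $(p,P)$ the affine plane $p+P$ contains these three points. So $\lambda$ is supported on a plane, and $G$ is a half-space.

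Thus Lemma~\ref{comp} applies to the normalized potential of $u_n$. It gives $\cE(y_n,\theta\rho_n)\le2K_0\theta\,\cE(y_n,\rho_n)\le\frac12\cE(y_n,\rho_n)$ for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Let $M$ bound the speeds and the energies. In both cases,
\begin{equation}\label{loc}
\sup_{x\in\R^2}\int_{D(x,1)}(\eta_n^2+W_n-1)\to0 .
\end{equation}
This is clear if the energy tends to zero. If $\ve=\|\eta_n\|_{L^\infty}\le1$, we multiply the inequality $H\ge-\Lambda$ by $\zeta(\eta_n+\ve)\ge0$, where $\zeta(x)$ is a cut-off function. Integrating by parts, we get $\int\zeta|\nabla\eta_n|^2/W_n\le K\Lambda\ve$. Since $W-1\le|\nabla\eta|^2/W$, \eqref{loc} follows.

\emph{Step 1. The initial scale.} Let $r_*=\frac12\min\{\ell,\delta_1/\Lambda\}$, and take any $y_n\in\Sigma_n$ with $|(y_n)_3|\le\ell$. By \eqref{loc}, after horizontal translations, $\Omega_n$ and $\Hm|_{\Sigma_n}$ converge in $B(y_n,2r_*)$ to $\{z<0\}$ and $\Hm|_{\{z=0\}}$. The integral of $|u_n|^2$ over $\Omega_n\cap B(y_n,r_*)$ is bounded. By Lemma~\ref{comp}, for $r\le r_*/32$,
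\[
\limsup_n\Theta(y_n,r)\le1,\qquad\limsup_n\cE(y_n,r)\le K(M,h)\,r.
\]
Let $\delta>0$ be a small universal constant. We deduce that there is $r_0\le\min\{\ell/4,\delta/\Lambda\}$ such that, for all large $n$,
\[
\Theta(y,r_0)\le1+\delta,\quad\cE(y,r_0)\le\delta,\qquad\text{for all }y\in\Sigma_n\text{ with }|y_3|\le\ell.
\]

\emph{Step 2. Iteration.} Fix such a point $y$. Let $r_j=\theta^jr_0$, and define $\alpha>0$ by $\theta^\alpha=1/2$. Suppose that Lemma~\ref{decay} applies at the radii $r_0,\dots,r_{j-1}$. Then $\cE(y,r_i/N)\le2^{-i}N^2\delta$ for $i\le j$. Together with Lemma~\ref{mono}, this gives
\begin{equation}\label{all}
\cE(y,s)\le K\delta(s/r_0)^\alpha,\qquad\Theta(y,s)\le1+K\delta,
\end{equation}
for $r_j/N\le s\le r_0$, with $K$ independent of $j$. If $\delta$ is small, Lemma~\ref{decay} then applies at $r_j$. By induction, \eqref{all} holds for all $s\in(0,r_0]$.

\emph{Step 3. A bound for the velocity.} Let $y_0\in\Sigma_n$ with $|(y_0)_3|\le\ell/2$. Let $y_*$ maximize $(r_0-|y-y_0|)|u_n(y)|^2$ on $\Sigma_n\cap\overline{B(y_0,r_0)}$. Suppose that the maximum exceeds $2$, and put $s=|u_n(y_*)|^{-2}$. Then $s<\frac12(r_0-|y_*-y_0|)$, so that $|u_n|^2\le2/s$ on $\Sigma_n\cap B(y_*,s)$. By \eqref{bern}, $|H|\le2/s$ there. In view of \eqref{all}, Theorem~\ref{A3} applies in $B(y_*,s)$ after scaling, and gives
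\[
1=s|u_n(y_*)|^2\le K\cE(y_*,s)\le K\delta.
\]
This is false for small $\delta$. Hence $|u_n|^2\le2/r_0$ and $|H|\le2/r_0$ on $\Sigma_n\cap\{|z|\le\ell/2\}$.

\emph{Step 4. Conclusion.} Let $y\in\Sigma_n$ with $|y_3|\le\ell/4$. By Theorem~\ref{A3} in $B(y,r_0)$, the surface is a $C^{1,1/2}$ graph over some plane in a ball of fixed radius around $y$, with bounds independent of $y$ and $n$. On the other hand, by \eqref{loc},
\[
\int_{\Sigma_n\cap B(y,r_0)}(z^2+1-\nu_3)\le\int_{D(x,1)}\big(\eta_n^2+2(W_n-1)\big)\to0,
\]
uniformly in $y=(x,y_3)$. Therefore $|\eta_n|+|\nabla\eta_n|\to0$ uniformly on the closed set $\{|\eta_n|\le\ell/4\}$. For large $n$ this set is then also open. It is nonempty since $\eta_n\in L^2$, so it is $\R^2$.
\end{proof}

\section{Properties of the action and of its symbol}\label{s3}

In this section $(\eta,\varphi)$ is a solitary wave with $\|\eta\|_{W^{1,\infty}}\le\ell$. We use the convention $1/\infty=0$. Let $\Omega_0=\R^2\times(-h,0)$ and
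\[
\chi=1+z/h,\qquad J=1+\eta/h,\qquad\psi(x,z)=\varphi(x,z+\chi\eta(x)),\qquad X=(\eta,\psi).
\]
Let $\cY$ be the space of pairs $Y=(f,v)$ with $f\in H^1\cap W^{1,\infty}(\R^2)$ and $\nabla v\in L^2(\Omega_0)$, where $v$ is taken modulo constants. We introduce the functions of $x$
\[
[Y]=|f|+|\nabla f|,\qquad|Y|=\Big(f^2+|\nabla f|^2+\int_{-h}^0|\nabla v|^2dz\Big)^{1/2},
\]
and we write $\|Y\|_p$ for the $L^p(\R^2)$-norm of $|Y|$. Then $X\in\cY$, and $\|X\|_2^2$ is comparable to $E$.

\subsection{The action}

Let $\Gamma(f,v)=c\int_{\R^2}v(x,0)\partial_1f$. For $(f,v)\in\cY$ this is understood as $c\int_{\Omega_0}(\omega\,\partial_zv\,\partial_1f-\omega'f\,\partial_1v)$, where $\omega\in C_c^\infty((-h,0])$ and $\omega(0)=1$. The action is
\[
S(X)=\int_{\R^2}\Big(\frac{\eta^2}2+W-1\Big)+\frac12\int_{\Omega_0}\Big(J\Big|\nabla_x\psi-\frac{\chi\,\partial_z\psi}J\nabla\eta\Big|^2+\frac{(\partial_z\psi)^2}J\Big)+\Gamma(\eta,\psi).
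\]
The second term is the kinetic energy. The classical variational principle of Luke \cite{Luke} takes the form
\begin{equation}\label{EL}
dS(X)Y=0\qquad\text{for all }Y\in\cY .
\end{equation}
To check it, let first $Y$ be smooth and compactly supported. The variation in $\psi$ is the weak form of the first three equations in \eqref{SW}. The variation of the kinetic energy in $\eta$ is a vertical domain variation. By the divergence identity used for \eqref{stat}, it equals $\int f(\frac12|\nabla\varphi|^2+c\,\partial_z\varphi\,\partial_1\eta)\,dx$, with $\varphi$ evaluated on $\Sigma$. Adding $\Gamma(f,\psi)=-c\int f(\partial_1\varphi+\partial_z\varphi\,\partial_1\eta)\,dx$ and the variation of the first term of $S$, we obtain the last equation in \eqref{SW}. The general case follows by density and dominated convergence.

We expand $S(X)=\frac12\cB(X,X)+\cC(X,X,X)+\cR(X)$, where $\cB$ and $\cC$ are symmetric multilinear forms and
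\begin{align*}
\cB(X,X)&=\|\eta\|_{H^1}^2+\|\nabla\psi\|_{L^2}^2+2\Gamma(\eta,\psi),\\
\cC(X,X,X)&=\int_{\Omega_0}\Big(\frac\eta{2h}\big(|\nabla_x\psi|^2-(\partial_z\psi)^2\big)-\chi\,\partial_z\psi\,\nabla\eta\cdot\nabla_x\psi\Big),\\
\cR(X)&=\int_{\R^2}\Big(W-1-\frac{|\nabla\eta|^2}2\Big)+\frac12\int_{\Omega_0}\Big(\chi^2|\nabla\eta|^2+\frac{\eta^2}{h^2}\Big)\frac{(\partial_z\psi)^2}J .
\end{align*}
We denote by $\cR_4$ the quartic part of $\cR$.

\begin{lemma}\label{nonlin}
Let $Y\in\cY$, and let $X=X^\flat+X^\sharp$ and $Y=Y^\flat+Y^\sharp$ be any decompositions in $\cY$. Put $P=|X^\flat|+|Y^\flat|$ and $w=|X^\sharp|+|Y^\sharp|$, and assume that $[X]+[Y]+P\le\ve\le1$ on $\R^2$. Then
\begin{equation}\label{master}
\big|\cB(X,Y)+3\cC(X^\flat,X^\flat,Y)+6\cC(X^\flat,X^\sharp,Y^\flat)+d\cR_4(X^\flat)Y^\flat\big|\lesssim\ve\int(P^4+w^2).
\end{equation}
Moreover,
\begin{equation}\label{rough}
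|\cB(X,Y)|+|S(X)|\lesssim|\cC(X^\flat,X^\flat,X^\flat)|+|\cC(X^\flat,X^\flat,Y^\flat)|+\int(P^2w+P^4+\ve w^2).
\end{equation}
\end{lemma}
\begin{proof}
Every term of $S$ is at most quadratic in $\nabla\psi$. Hence, after integration in $z$, a term of degree $k$ is bounded by two factors $|\cdot|$ and $k-2$ factors $[\cdot]$. We expand using the decompositions, and note that $[X^\sharp]+[Y^\sharp]\lesssim\ve$.

A cubic or quartic term with at least two factors $\sharp$ is $O(\ve w^2)$. A cubic term with one such factor is $O(P^2w)$. A quartic term with one such factor is $O(P^3w)=O(\ve(P^4+w^2))$. The parts of $\cR(X)$ and $d\cR(X)Y$ of order five and higher have densities bounded by $K([X]+[Y])^3(P+w)^2\lesssim\ve(P^4+w^2)$.

Now \eqref{master} and the bound for $\cB(X,Y)$ follow from \eqref{EL}. For the action we use
\[
S(X)=S(X)-\tfrac12dS(X)X=-\tfrac12\cC(X,X,X)+\cR(X)-\tfrac12d\cR(X)X.\qedhere
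\]
\end{proof}

\subsection{The symbol}

Let $Tf$ be the harmonic function in $\Omega_0$ given by
\[
\widehat{Tf}(\xi,z)=-ic\,\xi_1\frac{\cosh(|\xi|(z+h))}{|\xi|\sinh(h|\xi|)}\widehat f(\xi),
\]
or by $-ic\,\xi_1|\xi|^{-1}e^{|\xi|z}\widehat f(\xi)$ if $h=\infty$. It satisfies $\int_{\Omega_0}\nabla Tf\cdot\nabla v=-\Gamma(f,v)$. Therefore, for $Y=(f,v)$ and $Y'=(f',v')$,
\begin{equation}\label{diag}
\cB(Y,Y')=\int_{\R^2}m_c\,\widehat f\,\overline{\widehat{f'}}\,d\xi+\int_{\Omega_0}\nabla(v-Tf)\cdot\nabla(v'-Tf').
\end{equation}
Here, with $g(t)=\sqrt t\coth(h\sqrt t)$ and $p_c(t)=1+t-c^2g(t)$,
\[
m_c(\xi)=1+|\xi|^2-c^2g(|\xi|^2)\frac{\xi_1^2}{|\xi|^2}=p_c(|\xi|^2)+c^2g(|\xi|^2)\frac{\xi_2^2}{|\xi|^2}.
\]
We set $Lf=(f,Tf)$. The map $f\mapsto(f,\nabla f,\nabla Tf)$ is a multiplier with values in a Hilbert space. Its symbol is $O(1+|\xi|)$ and is smooth for $\xi\ne0$. Thus $\|Lf\|_2\lesssim\|f\|_{H^1}$. If $\widehat f$ is supported in a fixed bounded set, then
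\begin{equation}\label{HY}
\|Lf\|_\infty\lesssim\|f\|_{L^2},\qquad\|Lf\|_3\lesssim\|\widehat f\|_{L^{3/2}}.
\end{equation}
If it is supported in a fixed annulus, then $\|Lf\|_p\lesssim\|f\|_{L^p}$ for $1\le p\le\infty$.

For $h=\infty$ we have $g(t)=\sqrt t$. For $h<\infty$,
\[
g(t)=\frac1h+\sum_{n\ge1}\frac{2ht}{h^2t+n^2\pi^2},\qquad g'(0)=\frac h3 .
\]
In both cases $g''<0$. So $p_c$ is strictly convex for $c>0$, and $p_c(0)=1-c^2/h$.

Let $h>\sqrt3$. Then $\cmin^2=\min(1+t)/g(t)<h$, and $p_{\cmin}$ has a double zero $k_0^2>0$. For $\cmin<c<\sqrt h$, $p_c$ has exactly two zeros $k_1^2<k_2^2$. For $c\le\cmin$ we put $k_1=k_2=k_0$. Then $k_1$ and $k_2$ are positive continuous functions of $c\in[0,\sqrt h)$.

The wavenumbers $k$ and $2k$ have the same phase speed if and only if $2k^2+3k^2/\sinh^2(hk)=1$. Since $s\coth s-1\le s^2/3$, the left-hand side is increasing in $k$, from $3/h^2<1$ to $\infty$. So $k_2=2k_1$ for exactly one speed, which is $c_W$. We define
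\[
Z=\{\pm k_1e_1,\pm k_2e_1\},\qquad d(\xi)=\dist(\xi,Z),\qquad s(\xi)=1-2\cdot\one_{\{k_1<|\xi|<k_2\}}.
\]

\begin{lemma}\label{symbol}
Let $h>\sqrt3$, and let $I\subset[0,\sqrt h)\setminus\{c_W\}$ be compact. There are $\varrho,\kappa,K>0$ such that the following hold for all $c\in I$.
\begin{enumerate}
\item[(i)] The set $\cD=\{d\le\varrho\}$ lies in a fixed annulus, and $0\notin\cD+\cD+\cD$.
\item[(ii)] $\kappa\,d(\xi)^2\le s(\xi)m_c(\xi)+K\xi_2^2$, for all $\xi\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three points of $Z$ add up to zero only if $k_2=2k_1$, so (i) follows by compactness.

If $c\ge\cmin$, then $p_c''\ge\kappa$ on bounded intervals. So $|p_c(t)|\ge\kappa|t-k_1^2|\,|t-k_2^2|$ on such intervals, while $p_c(t)\ge t/2$ for large $t$. Hence
\[
|p_c(|\xi|^2)|\ge\kappa\dist(|\xi|,\{k_1,k_2\})^2.
\]
This remains true for $c<\cmin$, because then $p_c\ge p_{\cmin}\ge0$. Since $s=-1$ exactly where $p_c<0$, and this happens within a fixed annulus, we have $s\,m_c\ge|p_c(|\xi|^2)|-K\xi_2^2$. Finally, $d(\xi)\le\dist(|\xi|,\{k_1,k_2\})+2|\xi_2|$.
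\end{proof}

\section{A Pohozaev identity and the minimal energy}

\begin{lemma}\label{poh}
If $(\eta,\varphi)$ is a solitary wave with $\|\eta\|_{W^{1,\infty}}\le\ell$, then
\[
S(X)=\int_{\R^2}\frac{(\partial_2\eta)^2}W+\int_\Omega(\partial_2\varphi)^2 .
\]
\end{lemma}
\begin{proof}
We write $S(X)=\int_{\R^2}F\,dx$, where the density $F$ includes the integration in $z$ and does not depend explicitly on $x$. Let $\zeta=x_2\zeta_0(x/R)$, where $\zeta_0\in C_c^\infty(\R^2)$ equals one near the origin. Then $Y=\zeta\,\partial_2X$ belongs to $\cY$. When $h=\infty$, this uses that $\nabla^2\varphi$ is square integrable on vertical half-cylinders, by the interior estimates for harmonic functions. From \eqref{EL},
\[
0=\int(\zeta\,\partial_2F+P_1\partial_1\zeta+P_2\partial_2\zeta)=\int\big(P_1\partial_1\zeta+(P_2-F)\partial_2\zeta\big),
\]
where $P_j$ is the derivative of $F$ with respect to $(\partial_j\eta,\partial_j\psi)$ in the direction $(\partial_2\eta,\partial_2\psi)$. Since $|F|+|P_j|\lesssim|X|^2$, letting $R\to\infty$ gives $S(X)=\int P_2$.

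The variables $(\partial_2\eta,\partial_2\psi)$ appear in $F$ only through $W$ and through the term $\frac J2(\partial_2\psi-\chi\partial_z\psi\,\partial_2\eta/J)^2$. The latter is homogeneous of degree two in these variables, and its integral is $\frac12\int_\Omega(\partial_2\varphi)^2$. The identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $[0,\cmin]$ is one of the sets $I$, it is enough to prove the second statement. By Theorem~\ref{reg}, $\|\eta\|_{W^{1,\infty}}$ is as small as we wish if $c\in I$ and $E$ is small enough. We set
\[
\cN^2=\int_{\R^2}d^2|\widehat\eta|^2d\xi+\int_{\Omega_0}|\nabla(\psi-T\eta)|^2,
\]
and we choose the test function
\[
Y=(f,v)=X-2L\big(\one_{\{k_1<|\xi|<k_2\}}(D)\eta\big).
\]
Thus $f=s(D)\eta$ and $v-Tf=\psi-T\eta$. By \eqref{diag} and Lemmas~\ref{symbol} and~\ref{poh},
\begin{equation}\label{lower}
\cN^2\lesssim|\cB(X,Y)|+\|\partial_2\eta\|_{L^2}^2\lesssim|\cB(X,Y)|+S(X).
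\end{equation}

Let $X^\flat=L(\one_\cD(D)\eta)$ and $Y^\flat=L(\one_\cD(D)f)$. By \eqref{HY}, Lemma~\ref{nonlin} applies with $\ve=K(\|\eta\|_{W^{1,\infty}}+\|\eta\|_{L^2})$. The forms $\cC(X^\flat,X^\flat,X^\flat)$ and $\cC(X^\flat,X^\flat,Y^\flat)$ vanish, because $\cC$ is invariant under horizontal translations and $0\notin\cD+\cD+\cD$.

Outside $\cD$ we have $d^2\gtrsim1+|\xi|^2$. Since $|\widehat f|=|\widehat\eta|$, we obtain
\[
\|w\|_{L^2}\lesssim\cN .
\]
Next, we split $\cD$ into at most four parts, according to the nearest point $\xi_0\in Z$. The corresponding parts of $\eta$ and $f$ have the form $e^{i\xi_0\cdot x}A$, with $\|A\|_{L^2}\le\|\eta\|_{L^2}$ and $\|\nabla A\|_{L^2}\le\cN$. The inequality $\|A\|_{L^4}^2\lesssim\|A\|_{L^2}\|\nabla A\|_{L^2}$ yields
\[
\|P\|_{L^4}^2\lesssim\|\eta\|_{L^2}\,\cN .
\]
Inserting these bounds in \eqref{rough} and using \eqref{lower}, we arrive at
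\[
\cN^2\le K\big(\|\eta\|_{L^2}+\|\eta\|_{L^2}^2+\ve\big)\cN^2 .
\]
If $E$ is smaller than some $\mu(h,I)>0$, the factor on the right is less than one. Then $\cN=0$, and so $\eta\equiv0$.
\end{proof}

\section{The case of strong surface tension}

\begin{proof}[Proof of Proposition~\ref{strong}]
Let $\tau=1-c^2/h\in(0,1]$. Put $j=1$ if $h<\sqrt3$, and $j=2$ if $h=\sqrt3$. We have to show that $E\gtrsim\tau^{3/2-1/j}$. We can assume that $E$ is small, and hence, by Theorem~\ref{reg}, that $\|\eta\|_{W^{1,\infty}}$ is small.

Let $m_*=m_{\sqrt h}$. The function $p_{\sqrt h}$ vanishes at $0$, has slope $1-h^2/3\ge0$ there, and has a positive second derivative. Also $hg\ge1$. In polar coordinates $(r,\vartheta)$, we deduce that
\[
m_*\gtrsim r^{2j}+\sin^2\vartheta\quad\text{for }r\le1,\qquad\qquad m_*\gtrsim1+r^2\quad\text{for }r\ge1.
\]
Moreover, $m_c=\tau(1+|\xi|^2)+(1-\tau)m_*\ge\max\{\tau,m_*\}$.

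Let $b=\cB(X,X)$ and $X^\flat=L(\one_{\{|\xi|\le1\}}(D)\eta)$. By \eqref{diag}, $\|X^\sharp\|_2^2\lesssim b$ and $\sigma\equiv b/\|\eta\|_{L^2}^2\ge\tau$. We apply \eqref{rough} with $Y=X$. Since $P^2w\le P^3+\ve w^2$, we get $b\lesssim\|X^\flat\|_3^3+\ve b$. For small $\ve$, \eqref{HY} and the H\"older inequality give
\[
b\lesssim\Big(\int(m_*+\sigma)|\widehat\eta|^2\Big)^{3/2}\Big(\int_{|\xi|\le1}\frac{d\xi}{(m_*+\sigma)^3}\Big)^{1/2}\lesssim b^{3/2}\sigma^{\frac12(\frac1j-\frac52)}.
\]
In the last integral we have scaled $r$ by $\sigma^{1/(2j)}$ and the angle by $\sigma^{1/2}$. Using $b=\sigma\|\eta\|_{L^2}^2>0$, we conclude that
\[
2E\ge\|\eta\|_{L^2}^2\gtrsim\sigma^{3/2-1/j}\ge\tau^{3/2-1/j}.\qedhere
\]
\end{proof}

\section{Waves of small amplitude in deep water}

In this section we prove Theorem~\ref{sharp}. The limit equation \eqref{NLS} below is the one found in \cite{WM,BGW22}. We show that it governs every sequence of waves with vanishing amplitude and bounded energy.

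We can assume that the energies converge to a finite limit. We omit the index $n$ and pass to subsequences freely. By Theorem~\ref{reg}, $\|\eta\|_{W^{1,\infty}}\to0$. Let $\tau=1-c^2/2\ge0$, $Z=\{\pm e_1\}$ and $\cD=\{d\le1/4\}$. We write
\[
X^\flat=L(\one_\cD(D)\eta)=L(\Re U),\qquad U=Ae^{ix_1},\qquad\lambda=\|\nabla A\|_{L^2},
\]
where $\widehat A$ is supported in $\{|\xi|\le1/4\}$. The function $U$ is the convolution of $\eta$ with a fixed $L^2$ kernel. Since $\eta$ is bounded in $L^2$ and tends to zero in $L^\infty$, we have $\|A\|_{L^\infty}\to0$. So Lemma~\ref{nonlin} applies with $\ve\to0$.

\emph{Step 1. The scales.} We have
\begin{equation}\label{mdeep}
m_c=\tau(1+|\xi|^2)+(1-\tau)m_{\sqrt2},\qquad m_{\sqrt2}=(|\xi|-1)^2+\frac{2\xi_2^2}{|\xi|}\gtrsim d^2 .
\end{equation}
From \eqref{diag} and \eqref{rough} with $Y=X$, it follows that
\[
\lambda^2+\tau\|A\|_{L^2}^2+\|X^\sharp\|_2^2\lesssim\|A\|_{L^4}^4\lesssim\|A\|_{L^2}^2\min\{\lambda^2,\|A\|_{L^\infty}^2\}.
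\]
The wave is nontrivial, so $\lambda>0$. Therefore
\begin{equation}\label{scales}
\lambda\to0,\qquad\tau\lesssim\lambda^2,\qquad\|X^\sharp\|_2\lesssim\lambda,\qquad\lambda^2\lesssim\|A\|_{L^4}^4\lesssim\lambda^2 .
\end{equation}
The symbol of $\|Lf\|_2^2$ is $1+|\xi|^2+c^2\xi_1^2/|\xi|$, which tends to $4$ at $\pm e_1$. Hence
\begin{equation}\label{energy}
E=\tfrac12\|X\|_2^2+o(1)=\|A\|_{L^2}^2+o(1).
\end{equation}
We write $A(x)=\lambda a_n(\lambda x)$. By \eqref{scales}, $a_n$ is bounded in $H^1$ and does not tend to zero in $L^4$. By Lions' lemma \cite{Lions}, after translating the waves we can assume that $a_n\rightharpoonup a\ne0$ in $H^1(\R^2)$. We can also assume that $\tau/\lambda^2\to\omega\ge0$.

\emph{Step 2. The cubic form.} Let $A'$ be either $A$ or $\lambda a'(\lambda x)$, where $a'$ is a fixed Schwartz function with compactly supported Fourier transform. Put $U'=A'e^{ix_1}$ and $X'=L(\Re U')$.

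Freezing the symbol of $L$ at $\pm e_1$, we can replace the gradients of the two components of $X^\flat$ by
\begin{equation}\label{frozen}
-(\Im U,0)\qquad\text{and}\qquad\sqrt2\,e^z(\Re U,0,\Im U),
\end{equation}
and similarly for $X'$. The errors are $O(\lambda)$ in $L^2$, and hence in $L^4$ by the Bernstein inequality. The main terms are $O(\lambda^{1/2})$ in $L^4$. Thus, for $Y=(f,v)\in\cY$,
\begin{align*}
3\cC(X^\flat,X',Y)={}&-\frac12\int_{\R^2}\Im(UU')\,\partial_1f+o(\lambda)\|Y\|_2\\
&+\frac1{\sqrt2}\int_{\Omega_0}e^z\Big(\Im(UU')\,\partial_zv-\Re(UU')\,\partial_1v+\Re(A\overline{A'})\,\partial_1v\Big).
\end{align*}
The products $AA'$ and $A\overline{A'}$ are $O(\lambda)$ in $L^2$, and their gradients are $o(\lambda)$. So they are $o(\lambda)$ in $\dot H^{1/2}$. Since
\[
|\xi|\sup_z|\widehat v(\xi,z)|^2\le\int_{-\infty}^0|\widehat{\nabla v}(\xi,z)|^2dz,
\]
the term containing $A\overline{A'}$ is $o(\lambda)\|Y\|_2$.

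In the other terms only the frequencies within distance $1/2$ of $\pm2e_1$ contribute. On these frequencies $\nabla v$ controls $v$ and its trace in $L^2$. We integrate by parts and use that $\partial_1(UU')=2iUU'+o(\lambda)$ in $L^2$. This gives
\begin{equation}\label{cubic}
\begin{split}
3\cC(X^\flat,X',Y)={}&\int_{\R^2}\Big(\Re(UU')f+\frac1{\sqrt2}\Im(UU')\,v(\cdot,0)\Big)\\
&-\frac3{\sqrt2}\int_{\Omega_0}e^z\Im(UU')\,v+o(\lambda)\|Y\|_2 .
\end{split}
\end{equation}

\emph{Step 3. The second harmonic.} Let
\[
V=\big(-\Re U^2,\ \gamma(z)\Im U^2\big),\qquad\gamma(z)=\frac{e^z-3e^{2z}}{\sqrt2}.
\]
Then $\|V\|_2\lesssim\lambda$, $\gamma(0)=-\sqrt2$, $\gamma'(0)=-5/\sqrt2$ and $4\gamma-\gamma''=3e^z/\sqrt2$. Integrating by parts in the definition of $\cB$ in the same way, we find
\begin{align*}
\cB(V,Y)={}&\int_{\R^2}\Big((-5+4)\Re U^2\,f+\Big(-\frac5{\sqrt2}+2\sqrt2\Big)\Im U^2\,v(\cdot,0)\Big)\\
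&+\frac3{\sqrt2}\int_{\Omega_0}e^z\Im U^2\,v+o(\lambda)\|Y\|_2 .
\end{align*}
By \eqref{cubic}, this means that $\cB(V,Y)=-3\cC(X^\flat,X^\flat,Y)+o(\lambda)\|Y\|_2$.

We take $Y=X^\sharp-V$, whose first component has no frequency in $\cD$. Then $\cB(X^\flat,Y)=0$ and $\cB(Y,Y)\gtrsim\|Y\|_2^2$. Estimate \eqref{master}, with $Y^\flat=0$, gives $\cB(X^\sharp,Y)=-3\cC(X^\flat,X^\flat,Y)+o(\lambda^2)$. Subtracting, we get $\cB(Y,Y)=o(\lambda^2)$, that is,
\begin{equation}\label{slave}
\|X^\sharp-V\|_2=o(\lambda).
\end{equation}

\emph{Step 4. The limit equation.} Now let $A'=\lambda a'(\lambda x)$. We apply \eqref{master} with $Y=Y^\flat=X'$. The form $\cC(X^\flat,X^\flat,X')$ vanishes, so
\begin{equation}\label{last}
\cB(X,X')+6\cC(X^\flat,X',X^\sharp)+d\cR_4(X^\flat)X'=o(\lambda^2).
\end{equation}
Let $\mathcal I=\Re\int|A|^2A\overline{A'}=\lambda^2\Re\int|a|^2a\overline{a'}+o(\lambda^2)$. In the next two computations, the oscillating terms integrate to zero because of their Fourier supports. By \eqref{slave} and by \eqref{cubic} with $Y=V$,
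\[
6\cC(X^\flat,X',X^\sharp)=2\Big(-\frac12-\frac12+\frac38\Big)\mathcal I+o(\lambda^2)=-\frac54\,\mathcal I+o(\lambda^2).
\]
Since $\cR_4(X)=-\frac18\int_{\R^2}|\nabla\eta|^4+\frac12\int_{\Omega_0}|\nabla\eta|^2(\partial_z\psi)^2$, \eqref{frozen} gives
\[
d\cR_4(X^\flat)X'=\frac32\int(\Im U)^3\Im U'+o(\lambda^2)=\frac9{16}\,\mathcal I+o(\lambda^2).
\]
Finally, by \eqref{mdeep}, $m_c(e_1+\xi)=2\tau+\xi_1^2+2\xi_2^2+O(\tau|\xi|+|\xi|^3)$. Hence
\[
\cB(X,X')=\lambda^2\Re\int\Big(\omega a\overline{a'}+\frac12\partial_1a\,\partial_1\overline{a'}+\partial_2a\,\partial_2\overline{a'}\Big)+o(\lambda^2).
\]
Dividing \eqref{last} by $\lambda^2$, we conclude that
\begin{equation}\label{NLS}
-\tfrac12\partial_1^2a-\partial_2^2a+\omega a=\tfrac{11}{16}|a|^2a\qquad\text{in }\R^2 .
\end{equation}

\emph{Step 5. Conclusion.} We apply Theorem~\ref{A4} to the function $\frac{\sqrt{11}}4\,a(x_1/\sqrt2,x_2)$. It gives $\frac{11}{16}\sqrt2\,\|a\|_{L^2}^2\ge\|Q\|_{L^2}^2$, that is, $\|a\|_{L^2}^2\ge E_*$. By \eqref{energy} and weak lower semicontinuity, $\lim E\ge E_*$.

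For the equality, we recall that \cite{BGW22} provides, for small $\epsilon>0$, waves with $c^2=2(1-\epsilon^2)$ and
\[
\eta=\Re\big(\epsilon\,\zeta_\epsilon(\epsilon x)e^{ix_1}\big)+o(1)\quad\text{in }H^3(\R^2).
\]
Here $\zeta_\epsilon\to\pm\zeta_0$ in $H^1$, and $\zeta_0$ is the positive solution of \eqref{NLS} with $\omega=1$. These waves are classical by Schauder theory, their energy is bounded, and their amplitude tends to zero. By \eqref{energy}, their energy tends to $\|\zeta_0\|_{L^2}^2=E_*$. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

We state the classical results in the form in which they were used.

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{AFP}}]\label{A1}
Let $f_n\in SBV(B_1)$ be such that $\|f_n\|_{L^\infty}+\|\nabla f_n\|_{L^2}+\Hm(J_{f_n})$ is bounded, where $\nabla f_n$ is the approximate gradient and $J_{f_n}$ is the jump set. Then a subsequence converges in $L^1$ to some $f\in SBV(B_1)$, and $\nabla f_n\rightharpoonup\nabla f$ in $L^2$.
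\end{theorem}

\begin{theorem}[{\cite{Allard}, \cite[\S40]{Simon}}]\label{A2}
Let $\mathbf V$ be a stationary $2$-varifold in $\R^3$, not necessarily rectifiable, with weight $\lambda$. For $y\in\R^3$ and $0<s<t$,
\[
\frac{\lambda(B(y,t))}{t^2}-\frac{\lambda(B(y,s))}{s^2}=\int_{\{s\le|p-y|<t\}}\frac{|P^\perp(p-y)|^2}{|p-y|^4}\,d\mathbf V(p,P),
\]
where $P^\perp$ is the projection on the normal to the plane $P$.
\end{theorem}

The next statement is Allard's theorem, applied with exponent $4$ in a ball of small universal radius, followed by the Schauder estimate for the Neumann problem.

\begin{theorem}[{\cite{Allard}, \cite[\S24]{Simon}, \cite{Lieberman}}]\label{A3}
There are universal constants $\delta_A,\rho_A,K>0$ with the following property. Let $\Omega$ be an open set which, in $B_1$, lies on one side of a $C^2$ boundary $\Sigma\ni0$. Assume that $|H|\le2$ on $\Sigma\cap B_1$, and that $\Hm(\Sigma\cap B_t)\le(1+\delta_A)\pi t^2$ for all $t\le1$. Then, in $B_{\rho_A}$, $\Sigma$ is the graph over a plane of a function with $C^{1,1/2}$-norm at most $K$. Moreover, if $v\in C^2(\overline\Omega\cap B_1)$ is harmonic and $\partial_\nu v=0$ on $\Sigma$, then $|\nabla v(0)|\le K\|\nabla v\|_{L^2(\Omega\cap B_1)}$.
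\end{theorem}

\begin{theorem}[\cite{Weinstein}]\label{A4}
If $a\in H^1(\R^2;\mathbb C)\setminus\{0\}$ solves $-\Delta a+\omega a=|a|^2a$ for some $\omega\ge0$, then $\|a\|_{L^2}\ge\|Q\|_{L^2}$.
\end{theorem}
\begin{proof}
The Pohozaev identities give $2\|\nabla a\|_{L^2}^2=\|a\|_{L^4}^4$. The conclusion follows from Weinstein's sharp inequality $\|a\|_{L^4}^4\le2\|Q\|_{L^2}^{-2}\|a\|_{L^2}^2\|\nabla a\|_{L^2}^2$.
\end{proof}

\end{document}
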